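\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bt}{\overline T}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stable Slow-Roll Inflation\\ for Any Multi-Field K\"ahler Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study slow-roll inflation in $N=1$ supergravity with a prescribed K\"ahler potential. For logarithmic K\"ahler potentials of no-scale type, known no-go theorems give a tachyon with $\eta\lesssim-2/3$ for every superpotential. We ask whether this tachyon has to be an instability. We first show that it is one if the third derivatives of the potential are small compared to $V/\sqrt\epsilon$. We then prove that, without this restriction, the K\"ahler geometry imposes no obstruction once there are two or more chiral fields. Given any real analytic K\"ahler potential, any geodesic segment and any positive analytic inflaton potential, we construct a superpotential for which the inflaton follows the geodesic with exactly that potential, while all other scalar perturbations decay like those of heavy fields. The bound on the perturbations is uniform in the wavenumber and includes parametric resonance. The tachyon is present at every instant, but the rolling inflaton modulates its mass matrix and confines it as in a Paul trap. As an example we stabilize Starobinsky inflation in $SU(2,1)$ no-scale supergravity by one term in the superpotential, with no correction to the K\"ahler potential. The tree-level predictions of these models are exactly those of single field inflation.
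\end{abstract}

\noindent{\bf Keywords:} Inflation, Supergravity models, String theory and cosmology

\section{Introduction}

Moduli are natural candidates for the inflaton, but their kinetic terms are not ours to choose. At weak coupling and large volume the K\"ahler potential $K$ is fixed by the compactification, and most of the remaining freedom is in the superpotential $W$. It is therefore important to know which K\"ahler potentials allow inflation for some $W$.

Ben-Dayan, Brustein and de Alwis \cite{BBA}, and independently Badziak and Olechowski \cite{BO}, proved that for one modulus with $K=-A\ln(T+\bt)$ and $0<A\le3$, every de Sitter extremum has a direction with $\eta\le-2/A$, whatever $W$ is. The authors of \cite{BBA} expected a similar obstruction with more fields, and argued that modular inflation needs large corrections to $K$. Covi et al.\ \cite{Covi}, building on \cite{GRS}, found the general form of the obstruction. The mass of the sgoldstino is controlled by the holomorphic sectional curvature, and a tachyon is unavoidable unless this curvature is below $2/3$. Related bounds were derived in \cite{BRZ,HP}.

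The usual response has been to choose the geometry. Kallosh, Linde and Rube \cite{KLR}, extending \cite{KYY}, realized an arbitrary inflaton potential with $W=Sf(\Phi)$ and stabilized the other scalars by quartic terms in $K$. They noted that terms $S^3$ in $W$ do not help, since these only split the two masses of $S$. Models with one superfield also use quartic terms \cite{KT}. The tachyon of Cecotti's embedding of the Starobinsky model \cite{Cecotti} has been removed by correcting $K$ \cite{KL,ENO}, by a nilpotent constraint \cite{ADFS}, or by adding the dilaton \cite{AMN}. A tachyon can also be harmless on a rapidly turning trajectory. The supergravity examples of this kind in \cite{Aragam} need a large curvature, and the turning couples the curvature perturbation to the other fields.

In this paper we keep $K$ fixed and the trajectory straight. The bounds of \cite{BBA,BO,Covi} concern the Hessian at a point, whereas stability is a property of a differential equation whose coefficients change as the inflaton rolls. We prove two theorems. The first turns the pointwise bound into a bound on the growth of perturbations, under an explicit assumption on third derivatives. The second, which is our main result, shows that some such assumption is indispensable: \emph{with at least two chiral fields, every analytic K\"ahler potential admits linearly stable slow-roll inflation, with any analytic inflaton potential.} The pointwise inequalities remain true. However, no condition on the curvature is necessary for inflation, and the freedom in the potential found in \cite{KLR} is available without adjusting $K$.

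The mechanism is that of Kapitza's pendulum \cite{Kapitza} and Paul's trap \cite{Paul}. Numasawa and Yamazaki \cite{NY} recently applied it to axion hilltops and estimated the accompanying parametric resonance. In the realizations that they analyze the driving field redshifts, which limits the duration of the stable phase. Here the drive is the inflaton itself. Mass terms whose phase rotates with the inflaton have been used for particle production in \cite{BKS,CKSS}. To our knowledge, what is new here is that holomorphy allows such a trap on every K\"ahler manifold of complex dimension at least two, with no change in the inflaton dynamics, together with a proof of stability for all wavenumbers.

The paper is organized as follows. In section~\ref{s2} we define the problem, recall the curvature bound and illustrate how it can fail to imply instability. In section~\ref{s3} we prove the two theorems. In section~\ref{s4} we discuss the predictions and give explicit no-scale models. Section~\ref{s5} contains our conclusions.

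\section{Slow-roll models of modular inflation}\label{s2}

\subsection{Definitions}

We set the reduced Planck mass to one and consider $n$ chiral fields $\Phi^i$ with values in an open subset of $\mathbb C^n$. The scalar Lagrangian is $-K_{i\bar j}\partial\Phi^i\partial\bar\Phi^{\bar j}-V$. With $F_i=D_iW$, $Z_{ij}=D_iD_jW$, and indices raised by the K\"ahler metric, the potential and its derivatives are (see e.g.\ \cite{BBA})
\begin{align}
V&=e^K\big(|F|^2-3|W|^2\big),\label{V0}\\
V_i&=e^K\big(Z_{ij}\bar F^j-2F_i\overline W\big),\label{V1}\\
\nabla_iV_j&=e^K\big(D_iD_jD_lW\,\bar F^l-Z_{ij}\overline W\big),\label{V2}\\
V_{i\bar j}&=e^K\big(Z_{il}\bar Z_{\bar j}{}^{l}-R_{i\bar jl\bar r}\bar F^lF^{\bar r}
+K_{i\bar j}(|F|^2-2|W|^2)-F_i\bar F_{\bar j}\big).\label{V3}
\end{align}

Let $\gamma(\phi)$ be a geodesic of the real metric $2K_{i\bar j}d\Phi^id\bar\Phi^{\bar j}$, parametrized by arc length. Suppose that along it
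\be\label{trunc}
V=U(\phi),\qquad \nabla V=U_\phi\,\frac{d\gamma}{d\phi}.
\ee
Then every solution of gravity coupled to one canonical field $\phi$ with potential $U$ is a solution of the full theory. The flat homogeneous solutions obey
\be\label{bg}
\ddot\phi+3H\dot\phi+U_\phi=0,\qquad 3H^2=\tfrac12\dot\phi^2+U,\qquad H=\dot a/a .
\ee
We write $\epsilon=U_\phi^2/2U^2$, and $\eta$ for the lowest eigenvalue of the covariant Hessian of $V$ divided by $V$. By slow roll we mean that $\epsilon$, $|U_{\phi\phi}|/U$ and $|\ddot\phi/H\dot\phi|$ are small.

When (\ref{trunc}) holds, the tangent to $\gamma$ is parallel and is an eigenvector of the Hessian. The linear perturbation equations \cite{SS} then split. The tangential mode obeys the single field equation and determines the curvature perturbation. The other $2n-1$ real modes, in a parallel orthonormal frame, obey
\be\label{Qeq}
\ddot Q+3H\dot Q+\Big(\frac{k^2}{a^2}+\M(t)\Big)Q=0,\qquad
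\M=(\nabla\nabla V)_\perp+\dot\phi^2\,\mathcal R .
\ee
Here $\mathcal R$ is the symmetric matrix whose quadratic form, on a unit vector, is the sectional curvature of the plane spanned by that vector and the tangent. We may take $Q$ real. To compare the modes with a free field of mass $\mu$ we define
\be\label{Edef}
\E_k=a^3\Big(\nu|Q|^2+\frac{|\dot Q|^2}{\nu}\Big),\qquad \nu^2=\frac{k^2}{a^2}+\mu^2 .
\ee
For such a field with $\mu\gg H$, $\E_k$ is proportional to the comoving particle number and is nearly constant.

\subsection{The curvature obstruction}

Let $R(F)$ be the holomorphic sectional curvature in the goldstino direction, normalized so that $R=2/A$ for $K=-A\ln(T+\bt)$. If $V>0$ and $R(F)\ge2/3$, eq.~(2.16) of \cite{Covi} and its derivation give
\be\label{covi}
\eta\le\frac{V_{i\bar j}\bar F^iF^{\bar j}}{V|F|^2}\le-\frac23+4\sqrt{\frac\epsilon3}+\epsilon .
\ee
The condition $R\ge2/3$ holds in all directions for \cite{GRS,Covi}
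\be\label{Ks}
K=-\sum_iA_i\ln(T_i+\bt_i)\ \ \text{with}\ \sum_iA_i\le3,\qquad
K=-3\ln\Big(T+\bt-\sum_i|S_i|^2\Big).
\ee
In these theories the Hessian has an eigenvalue of about $-2H^2$ or less at every point of a slow-roll trajectory. The tangential eigenvalue $U_{\phi\phi}$ is small, so the tachyon is among the modes $Q$.

\subsection{A rotating saddle}\label{saddle}

A negative eigenvalue of $\M(t)$ at all times does not imply that $Q$ grows. The classical counterexample is the rotating saddle \cite{KirLevi}, to which we add Hubble friction. For constant $H$, let a complex field obey
\be\label{rot}
\ddot s+3H\dot s-m^2s+b\,e^{2i\omega t}\,\bar s=0,\qquad b>0 .
\ee
The eigenvalues of its mass matrix are $-m^2\pm b$. Put $m_0^2=m^2+\frac94H^2$ and $s=e^{i\omega t-3Ht/2}\tilde s$. Then $\ddot{\tilde s}+2i\omega\dot{\tilde s}-(m_0^2+\omega^2)\tilde s+b\bar{\tilde s}=0$, whose characteristic exponents $\varrho$ satisfy
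\be
(\varrho^2-m_0^2-\omega^2)^2+4\omega^2\varrho^2=b^2,\qquad
\varrho^2=m_0^2-\omega^2\pm\sqrt{b^2-4m_0^2\omega^2}.
\ee
The four exponents are distinct and purely imaginary if
\be\label{window}
\omega>m_0,\qquad 2m_0\omega<b<m_0^2+\omega^2 .
\ee
All solutions then decay as $a^{-3/2}$, although the trace of the mass matrix is negative.

This suits supergravity well. The bound (\ref{covi}) restricts a trace of the Hessian. The traceless part contains the third derivatives of $W$, by (\ref{V2}), and these may oscillate along the trajectory.

\section{Inflation in the presence of a tachyon}\label{s3}

\subsection{A no-go theorem for slowly varying masses}\label{nogo}

We first show that the tachyon does cause an instability when $\M$ varies slowly. We assume neither a gap in the spectrum of $\M$ nor an upper bound on it. Let $\F=\M-\frac94H^2-\frac32\dot H$, so that for $k=0$ the field $\chi=a^{3/2}Q$ obeys $\ddot\chi+\F\chi=0$.

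\begin{theorem}\label{T1}
Suppose that $\F(t_1)$ has an eigenvalue at most $-4H_1^2$, where $H_1=H(t_1)>0$, and that $\|\dot\F\|\le L$ during the following time $\Delta t=\sqrt{H_1/L}$. Then (\ref{Qeq}) has a $k=0$ solution with $Q(t_1)\ne0$ and
\be
|Q(t_1+\Delta t)|\ge\tfrac12\exp\Big(\tfrac12\sqrt{H_1^3/L}\Big)\,|Q(t_1)| .
\ee
\end{theorem}

\begin{proof}
Let $-\Lambda^2$, with $\Lambda\ge2H_1$, be the lowest eigenvalue of $\F_1=\F(t_1)$, and let $\hat e$ be a unit eigenvector. Use the norm
\[
\|(\chi,\dot\chi)\|^2=|\dot\chi|^2+\chi\cdot(\F_1+2\Lambda^2)\chi\ \ge\ |\dot\chi|^2+\Lambda^2|\chi|^2 .
\]
Under the frozen equation $\ddot\chi+\F_1\chi=0$ its square has derivative $4\Lambda^2\chi\cdot\dot\chi\le2\Lambda\|(\chi,\dot\chi)\|^2$. The frozen propagator therefore has norm at most $e^{\Lambda(t-t_1)}$. The true and frozen generators differ by at most $L(t-t_1)/\Lambda$ in this norm. By the Dyson series, the two propagators at $t_1+\Delta t$ differ by at most
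\[
e^{\Lambda\Delta t}\big(e^{L\Delta t^2/2\Lambda}-1\big)\le e^{\Lambda\Delta t}\big(e^{1/4}-1\big).
\]
The initial data $(\hat e,\Lambda\hat e)$ have norm $\sqrt2\Lambda$, and their frozen evolution is $\chi=e^{\Lambda(t-t_1)}\hat e$. Hence
\[
|\chi(t_1+\Delta t)|\ge\big[1-\sqrt2(e^{1/4}-1)\big]e^{\Lambda\Delta t}>\tfrac12e^{\Lambda\Delta t}.
\]
Since $\dot H\le0$, passing from $\chi$ to $Q$ costs at most a factor $e^{-3H_1\Delta t/2}$, and $\Lambda-\frac32H_1\ge\frac12H_1$.
\end{proof}

Consider slow roll in one of the theories (\ref{Ks}). By (\ref{covi}), $\F$ has an eigenvalue at most $-\frac{17}4H^2$ up to slow-roll corrections, so the first hypothesis holds. To leading order in slow roll we may take $L=3\sqrt{2\epsilon}\,H^3\|\nabla^3V\|/V+O(\epsilon H^3)$. Prolonged slow roll therefore amplifies the transverse modes exponentially whenever
\be\label{third}
\|\nabla^3V\|/V\ll\epsilon^{-1/2}.
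\ee
We will see in section~\ref{numbers} that the power of $\epsilon$ in (\ref{third}) cannot be improved.

\subsection{Models with an arbitrary K\"ahler potential}\label{constr}

\begin{theorem}\label{T2}
Let $n\ge2$, and let $K$ be any real analytic K\"ahler potential with positive metric. Let $\gamma$ be a compact geodesic segment without self-intersections, and let $U(\phi)>0$ be real analytic on it. Let $\phi(t)$, $a(t)$ be a solution of (\ref{bg}) that traverses the segment with $\dot\phi\ne0$ and $H>0$. For every $\delta>0$ and every sufficiently large $\mu$ there is a superpotential, holomorphic in a neighborhood of $\gamma$, with the following properties.
\begin{enumerate}
\item Equation (\ref{trunc}) holds exactly.
\item For all $k\ge0$ and all times $t_1\le t_2$, every solution of (\ref{Qeq}) satisfies
\be\label{main}
\E_k(t_2)\le16\,e^{\delta(1+\Delta N)}\,\E_k(t_1),\qquad \Delta N=\ln\frac{a(t_2)}{a(t_1)} .
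\ee
\end{enumerate}
\end{theorem}

The constant in (\ref{main}) is universal, so the bound is a statement of decay even on a finite interval. For example, a homogeneous displacement released from rest falls as $|Q(t_2)|\le4e^{\delta/2}e^{-(3-\delta)\Delta N/2}|Q(t_1)|$.

The superpotential will contain a frequency $\Omega$, chosen large after $\mu$ has been fixed. We write $O(\cdot)$ for a bound whose constant is independent of $t$, $k$, $\mu$ and $\Omega$, valid once $\Omega$ exceeds a threshold that may depend on $\mu$. We write $O_\mu(\cdot)$ if the constant may also depend on $\mu$. All constants below are determined by bounds on $H^{\pm1}$, $U^{\pm1}$, $\dot\phi$, the ratios $(d^j\phi/dt^j)/\dot\phi$ with $j\le4$, and finitely many derivatives of $U$ and $K$ on $\gamma$. The number of e-folds does not otherwise enter the choice of $\mu$ and $\Omega$.

\subsubsection{Coordinates}

Put $x=\phi/\sqrt2$, and let a prime denote $d/dx$ or its holomorphic extension. Complete $\gamma'$ to a parallel unitary frame $\gamma',e_1,\dots,e_{n-1}$. The geodesic, the frame and $\Gamma^i_{\alpha\beta}(x)=\Gamma^i_{jl}e^j_\alpha e^l_\beta$ are real analytic in $x$, so they extend holomorphically to $z=x+iy$ near the segment. Define coordinates $(z,w^\alpha)$ by
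\be
\Phi^i=\gamma^i(z)+e^i_\alpha(z)\,w^\alpha-\tfrac12\Gamma^i_{\alpha\beta}(z)\,w^\alpha w^\beta .
\ee
This map is locally biholomorphic and injective on the compact segment, hence biholomorphic near it. In the new coordinates $K_{i\bar j}=\delta_{ij}$ on $\gamma$, and all Christoffel symbols vanish there. The $zz$ components vanish by the geodesic equation, the $z\alpha$ components by parallel transport, and the $\alpha\beta$ components because of the quadratic term.

Next make the K\"ahler transformation $K\to K-P-\bar P$ with
\be
P=P_0(z)+P_\alpha(z)w^\alpha+\tfrac12P_{\alpha\beta}(z)w^\alpha w^\beta ,
\ee
where $P_0'$, $P_\alpha$ and $P_{\alpha\beta}$ continue the values of $K_z$, $K_\alpha$ and $K_{\alpha\beta}$ on $\gamma$. Fix the constant in $P_0$ so that the new $K$ vanishes at one point of $\gamma$. Then on $\gamma$
\be\label{gauge}
K=K_i=K_{\alpha\beta}=K_{\alpha z}=0,\qquad K_{zz}=-1 .
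\ee
The values of $K_{\alpha z}$ and $K_{zz}$ follow by applying $\partial_z+\partial_{\bar z}$ to $K_i=0$. We give $W$ in this gauge. In the original gauge it is multiplied by $e^{-P}$.

\subsubsection{The superpotential}

Since $\dot x\ne0$, the time $t(x)$ and the velocity $v(x)=\dot x$ are real analytic functions of $x$. Let $S=w^1$ and $\theta=\Omega\,t(z)$. We take
\be\label{W}
W=g(z)+f(z)\,S+\tfrac12c(z)\,S^2+h(z)\Big(\tfrac16S^3+\tfrac12S\sum_{\alpha\ge2}(w^\alpha)^2\Big),
\ee
\be\label{coef}
g=-\frac{\mu v^2}{\Omega^2}\cos\theta,\qquad f=\sqrt{U-g'^2+3g^2},\qquad
c=2g-\frac{f'g'}{f},\qquad h=\frac{\sqrt2\,\mu\Omega}{f}\cos\theta .
\ee
The term $fS$ is the familiar one \cite{KYY,KLR}. The cubic term will trap the fields $w^\alpha$. It cannot act on $y$, the partner of the inflaton, which instead receives a mass from the small corrugation $g$. The function $c$ cancels the tadpole that $g$ induces for $S$.

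On the real segment $d/dx=v^{-1}d/dt$, so
\be\label{gest}
g=O_\mu(\Omega^{-2}),\quad g'=v\,O_\mu(\Omega^{-1}),\quad g''=\mu\cos\theta+O_\mu(\Omega^{-1}),\quad g'''=v^{-1}O_\mu(\Omega).
\ee
For large $\Omega$ the function $f$ is therefore real and positive on the segment. All four coefficients are then real on the segment and holomorphic near it. It also follows that
\be\label{fest}
\begin{gathered}
f=\sqrt U+O_\mu(\Omega^{-1}),\qquad f'=(\sqrt U)'+O_\mu(\Omega^{-1}),\qquad f''=O_\mu(1),\\
c=O_\mu(\Omega^{-1}),\qquad c'=O_\mu(1).
\end{gathered}
\ee

By (\ref{gauge}), the nonzero components of $W$, $F_i$ and $Z_{ij}$ on $\gamma$ are
\be\label{jets}
W=g,\quad F_z=g',\quad F_S=f,\quad Z_{zz}=g''-g,\quad Z_{zS}=f',\quad Z_{SS}=c .
\ee
Equations (\ref{V0}) and (\ref{V1}) then give, exactly,
\be
\begin{gathered}
V=g'^2+f^2-3g^2=U,\qquad V_z=g'g''+ff'-3gg'=\tfrac12U',\\
V_S=f'g'+cf-2fg=0,\qquad V_\alpha=0\quad(\alpha\ge2).
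\end{gathered}
\ee
Since $V_z$ is real, $\partial_yV=0$. This proves the first part of Theorem~\ref{T2}.

\subsubsection{The mass matrix}

For a displacement $\xi^i$ the Hessian is the quadratic form $V_{i\bar j}\xi^i\bar\xi^{\bar j}+\Re(\nabla_iV_j\,\xi^i\xi^j)$, measured relative to $|\xi|^2$. Differentiating $V_z=U'/2$ and $V_\alpha=0$ along $\gamma$ gives $V_{zz}=U_{\phi\phi}-V_{z\bar z}$ and $V_{\alpha z}=-V_{\alpha\bar z}$. For a transverse displacement $\xi=(iy,w^\alpha)$ the form is therefore
\be\label{form}
(2V_{z\bar z}-U_{\phi\phi})\,y^2+4y\Im(V_{\alpha\bar z}w^\alpha)+V_{\alpha\bar\beta}w^\alpha\bar w^{\bar\beta}+\Re(V_{\alpha\beta}w^\alpha w^\beta).
\ee
Inserting (\ref{gest})--(\ref{jets}) in (\ref{V3}), we find
\be
V_{z\bar z}=\mu^2\cos^2\theta+O(1),\qquad
V_{\alpha\bar z}=\delta_{\alpha1}\,\mu(\sqrt U)'\cos\theta+O(1),\qquad
V_{\alpha\bar\beta}=O(1).
\ee
The curvature of the manifold is contained in the $O(1)$ terms. By (\ref{gauge}), on $\gamma$ we have $D_\alpha D_\beta D_lW=W_{\alpha\beta l}+K_{\alpha\beta l}W-K_{\alpha\beta l\bar r}W_r$, where the last two terms are $O(1)$. Also $W_{\alpha\beta S}=h\,\delta_{\alpha\beta}$ and $W_{\alpha\beta z}=c'\delta_{\alpha1}\delta_{\beta1}$. Thus (\ref{V2}) gives
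\be
V_{\alpha\beta}=hf\,\delta_{\alpha\beta}+c'g'\delta_{\alpha1}\delta_{\beta1}+O(1)=\sqrt2\,\mu\Omega\cos\theta\;\delta_{\alpha\beta}+O(1).
\ee

Let $\sigma$ be the diagonal matrix that equals $0$ on $y$, $+1$ on each $\Re w^\alpha$ and $-1$ on each $\Im w^\alpha$. Let $C$ be the symmetric matrix of the form $4(\sqrt U)'\,y\Im S$. Both $C$ and $\dot C$ are $O(1)$, as is the term $\dot\phi^2\mathcal R$ in (\ref{Qeq}). We obtain
\be\label{Mfull}
\M=\sqrt2\,\mu\Omega\,\sigma\cos\theta+\mu^2(1-\sigma^2)(1+\cos2\theta)+\mu\,C\cos\theta+O(1).
\ee
Now define
\be
\Sigma=\sqrt2\,\mu\,\sigma\sin\theta+\frac1\Omega\Big[\frac{\mu^2}2(1-2\sigma^2)\sin2\theta+\mu\,C\sin\theta\Big].
\ee
Using $\dot\theta=\Omega$ and $\Sigma^2=\mu^2\sigma^2(1-\cos2\theta)+O_\mu(\Omega^{-1})$, we can rewrite (\ref{Mfull}) as
\be\label{ric}
\M=\dot\Sigma-\Sigma^2+\mu^2+O(1),\qquad \Sigma=\sqrt2\,\mu\,\sigma\sin\theta+O_\mu(\Omega^{-1}).
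\ee
The second part of Theorem~\ref{T2} follows from (\ref{ric}) and the lemma of the next subsection, with $u=1$ and $\tau=t$.

\subsection{Stability for all wavenumbers}\label{avg}

Averaging over the fast phase suggests that (\ref{ric}) describes fields of mass close to $\mu$. This is not sufficient, because modes with $k/a\simeq\Omega/2$ are in parametric resonance. We therefore construct an approximate invariant that is valid for every $k$. For later use we allow $\mu$ and $\dot\theta$ to vary.

\begin{lemma}
On a compact time interval with $H>0$, let $u(t)\ge1$ and $\tau(t)$ be smooth functions with $\dot\tau>0$ and $\frac{d}{dt}(a\dot\tau)>0$. Put $\mu=\mu_0u$ and $\theta=\Omega\tau$. Suppose that (\ref{ric}) holds with real symmetric matrices, where $\sigma$ is constant and $\|\sigma\|\le1$. Then for each $\delta>0$ the bound (\ref{main}) holds for all $k$, if first $\mu_0$ and then $\Omega$ is chosen large enough.
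\end{lemma}

\begin{proof}
Let $\chi=a^{3/2}Q$ and $p=\dot\chi+\Sigma\chi$. This shift of the momentum removes the term of order $\Omega$ from (\ref{Qeq}):
\be
\dot\chi=p-\Sigma\chi,\qquad \dot p=-(\nu^2+E)\chi+\Sigma p ,
\ee
where $E=O(1)$ is real and symmetric. The complex vector $\psi=(\sqrt\nu\,\chi+ip/\sqrt\nu)/\sqrt2$ obeys
\be\label{psi}
\dot\psi=-i\nu\psi+\Big(\frac{\dot\nu}{2\nu}-\Sigma\Big)\bar\psi-\frac{i}{2\nu}E(\psi+\bar\psi).
\ee
We have $\nu\ge\mu_0$ and $\dot\nu/\nu=-H+(H+\dot u/u)\mu^2/\nu^2$. Hence $\dot\nu/\nu$ and its time derivative are $O(1)$, uniformly in $k$.

With the dot denoting the bilinear product, define
\[
X=\psi\cdot\sigma\bar\psi,\qquad Y=\psi\cdot\psi,\qquad Y_\pm=e^{\pm i\theta}\,\psi\cdot\sigma\psi,\qquad D_\pm=2\nu\mp\dot\theta .
\]
Each of $|X|$, $|Y|$, $|Y_\pm|$ is at most $|\psi|^2$. From (\ref{psi}),
\begin{align}
\frac{d}{dt}|\psi|^2&=\frac{\dot\nu}{\nu}\Re Y+\sqrt2\mu\Re\big[i(Y_+-Y_-)\big]+O(\mu_0^{-1})|\psi|^2,\label{dpsi}\\
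\dot Y&=-2i\nu Y-2\sqrt2\mu X\sin\theta+O(1)|\psi|^2,\\
\dot Y_\pm&=-iD_\pm Y_\pm+O(\mu_0)|\psi|^2,\qquad \dot X=O(\mu_0)|\psi|^2 .
\end{align}
We will write the first two terms of (\ref{dpsi}) as total derivatives plus small remainders.

For the first term put $\hat Y=Y-2\sqrt2(\mu/\dot\theta)X\cos\theta$. Its derivative is $-2i\nu Y+O(1)|\psi|^2$, so
\be\label{b1}
\frac{d}{dt}\Re\frac{i\dot\nu\hat Y}{2\nu^2}=\frac{\dot\nu}{\nu}\Re Y+O(\mu_0^{-1})|\psi|^2 .
\ee
For the second term we replace $1/D_\pm$, which can be singular, by $\rho_\pm=D_\pm/(D_\pm^2+\Omega)$. Let $J_\pm=\Omega/(D_\pm^2+\Omega)$. Then
\[
D_\pm\rho_\pm=1-J_\pm,\qquad |\rho_\pm|\le\tfrac12\Omega^{-1/2},\qquad |\dot\rho_\pm|\le\frac{|\dot D_\pm|}{D_\pm^2+\Omega}.
\]
Since $\dot D_\pm=O(\nu+\Omega)=O(|D_\pm|+\Omega)$, we have $\dot\rho_\pm=O(J_\pm+\Omega^{-1/2})$. Therefore
\be\label{b2}
\frac{d}{dt}(\mu\rho_\pm Y_\pm)=-i\mu Y_\pm+O_\mu\big(J_\pm+\Omega^{-1/2}\big)|\psi|^2 .
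\ee
Our approximate invariant is
\be
I=|\psi|^2-\Re\frac{i\dot\nu\hat Y}{2\nu^2}+\sqrt2\mu\Re(\rho_+Y_+-\rho_-Y_-).
\ee
It satisfies $I=[1+O(\mu_0^{-1})+O_\mu(\Omega^{-1/2})]|\psi|^2$. By (\ref{dpsi}), (\ref{b1}) and (\ref{b2}),
\be\label{dI}
|\dot I|\le\Big[O(\mu_0^{-1})+O_\mu\big(\Omega^{-1/2}+J_++J_-\big)\Big]I .
\ee

It remains to integrate $J_\pm$. Since $D_-\ge\dot\theta$, we have $J_-=O(\Omega^{-1})$. The resonance is at $D_+=0$, and
\be
\dot D_+=-\frac{\Omega}{a}\frac{d}{dt}(a\dot\tau)-HD_++O(\mu_0).
\ee
There is thus a constant $c_0>0$ such that, for large $\Omega$, $|D_+|\le c_0\Omega$ implies $\dot D_+\le-c_0\Omega$. Each mode crosses this window at most once, and monotonically. The integral of $J_+$ over the crossing is at most
\be
\frac1{c_0\Omega}\int_{-\infty}^\infty\frac{\Omega\,dD}{D^2+\Omega}=\frac{\pi}{c_0\sqrt\Omega}.
\ee
Outside the window $J_+\le1/(c_0^2\Omega)$. Integrating (\ref{dI}), we conclude that for every $k$
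\be
\Big|\ln\frac{|\psi(t_2)|^2}{|\psi(t_1)|^2}\Big|\le\Big[O(\mu_0^{-1})+O_\mu(\Omega^{-1/2})\Big](1+t_2-t_1).
\ee
As $H$ is bounded below, the right side is at most $\delta(1+\Delta N)$ if first $\mu_0$ and then $\Omega$ is large.

Finally,
\[
2|\psi|^2=a^3\Big(\nu|Q|^2+\nu^{-1}\big|\dot Q+(\Sigma+\tfrac32H)Q\big|^2\Big),
\]
and $\|\Sigma+\frac32H\|\le\frac32\nu$ for large $\mu_0$ and $\Omega$. The matrix $\left(\begin{smallmatrix}1&0\\3/2&1\end{smallmatrix}\right)$ has norm $2$, so $\frac14\E_k\le2|\psi|^2\le4\E_k$. This gives (\ref{main}).
\end{proof}

\subsection{The number of fields and the form of the superpotential}

The hypothesis $n\ge2$ cannot be dropped. For $K=-A\ln(T+\bt)$ with $A\le3$ there is one transverse mode, and by (\ref{form}) and (\ref{covi})
\be
\M=2V_{z\bar z}-U_{\phi\phi}-\frac2A\dot\phi^2\le U\Big(-\frac43+8\sqrt{\frac\epsilon3}+2\epsilon\Big)-U_{\phi\phi}.
\ee
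This is negative during slow roll. A homogeneous displacement released from rest then never decreases, which contradicts (\ref{main}) for small $\delta$ after a few e-folds. For slow roll along a geodesic, the obstruction of \cite{BBA,BO} is thus a true instability with one field, and can always be removed with two.

The superpotential (\ref{W}) is defined near $\gamma$, which is all that the no-go theorems require of $W$. It can be approximated by functions of racetrack form. A smooth arc in $\mathbb C^n$ is polynomially convex \cite{Stolz}, so by the Oka--Weil theorem $W$ is a uniform limit of polynomials in $\Phi^i$ on a neighborhood of $\gamma$. Replacing each $\Phi^i$ by $(1-e^{-\varepsilon\Phi^i})/\varepsilon$ with small $\varepsilon>0$ turns a polynomial into a constant plus a finite sum of exponentials. The derivatives converge as well. By continuous dependence of ordinary differential equations on their coefficients, such sums reproduce the background, and the perturbations in any bounded range of $k$, to any desired accuracy.

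\section{Explicit models and their predictions}\label{s4}

Because (\ref{trunc}) holds exactly, the inflaton sector is a consistent truncation. The tree-level correlators of curvature and tensor perturbations are those of the potential $U$, with no oscillatory features. In particular $n_S\simeq1-6\epsilon+2U_{\phi\phi}/U$ and $r\simeq16\epsilon$. By (\ref{main}), the isocurvature modes redshift away.

For the product K\"ahler potentials in (\ref{Ks}) with at least two moduli, the line on which only $\Re T_1$ varies is a geodesic of infinite length. The rolling phase of the hilltop potentials $\Lambda^4(1-a_2\phi^2-a_p\phi^p)$ studied in \cite{BBA} can therefore be realized with an uncorrected logarithmic $K$, as can large field potentials. The K\"ahler geometry alone places no restriction on $n_S$, $r$ or the running.

\subsection{The Starobinsky model with an unmodified K\"ahler potential}

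In symmetric cases the superpotential can be much simpler than (\ref{W}). Consider
\be\label{cec}
K=-3\ln(T+\bt-|S|^2),\qquad W=3MS(T-1)+S^3h(T).
\ee
For $h=0$ this is Cecotti's model \cite{Cecotti}. The potential is
\be
V=\frac{|W_S|^2+(T+\bt)|W_T|^2+2\Re\big[\overline{W_T}\,(SW_S-3W)\big]}{3(T+\bt-|S|^2)^2}.
\ee
On the geodesic $S=0$, $T=e^{\sqrt{2/3}\,\phi}$, eq.~(\ref{trunc}) holds for any $h$, with $U=\frac34M^2(1-1/T)^2$. The mode $\Im T$ does not involve $h$. It has $\M=M^2(1-1/T+1/T^2)-\frac23\dot\phi^2$, which is positive in slow roll and tends to $4H^2$ at large $T$.

The symmetry $S\to-S$ of $V$ decouples $S$ from the other modes. Expanding to second order in the canonical field $s=S\sqrt{3/2T}$ gives the mass terms $m_S^2|s|^2+\Re(b\,s^2)$, with
\be\label{mS}
m_S^2=\frac{M^2(1+2T-T^2)}{2T^2}-\frac{\dot\phi^2}6,\qquad b=M\Big(1-\frac1T\Big)h(T).
\ee
At large $T$ we recover the known tachyon $m_S^2=-2H^2$ \cite{KL}. Now choose the entire function
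\be\label{cosW}
h(T)=\lambda\kappa M\cos\kappa T .
\ee
Take any compact stretch of the rolling solution on which $T>1$, $\dot T<0$ and $a|\dot T|$ has a positive time derivative. The last condition reads $H+\ddot\phi/\dot\phi+\sqrt{2/3}\,\dot\phi>0$ and holds throughout slow roll. For the two components of $s$ we have $\M=m_S^2+b\sigma$ with $\sigma=\mathrm{diag}(1,-1)$. Put $\Omega=\kappa$, $\theta=-\kappa T$ and
\be
\mu=\frac{\lambda M^2(1-1/T)}{\sqrt2\,|\dot T|},\qquad
\Sigma=\sqrt2\mu\,\sigma\sin\theta+\frac1{\dot\theta}\Big(\sqrt2\dot\mu\,\sigma\cos\theta-\frac{\mu^2}2\sin2\theta\Big).
\ee
Then $\dot\Sigma-\Sigma^2+\mu^2=b\sigma+O_\mu(\kappa^{-1})$, so (\ref{ric}) holds, with $\mu_0$ proportional to $\lambda$. By the lemma, every Fourier mode of $S$ obeys (\ref{main}) if first $\lambda$ and then $\kappa$ is large enough. The predictions are those of the Starobinsky model, $n_S\simeq1-2/N$ and $r\simeq12/N^2$ at $N$ e-folds before the end of inflation.

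\subsection{The size of the parameters}\label{numbers}

The lemma is asymptotic, but an exactly solvable limit shows that moderate parameters can suffice. Take
\be\label{example}
W=3MS(T-1)+\tfrac92M\,S^3e^{6iT}.
\ee
On the plateau $T\to\infty$ the slow-roll solution has $H=M/2$ and $\dot T=-2M/3$. By (\ref{mS}), the homogeneous mode of $s$ then obeys (\ref{rot}), after a constant change of phase, with
\be
m^2=2H^2,\qquad \omega=4H,\qquad b=18H^2 .
\ee
Here $m_0^2=\frac{17}4H^2$, and (\ref{window}) is satisfied because $4\sqrt{17}<18<\frac{81}4$. Hence $s$ decays as $a^{-3/2}$, although the Hessian has the eigenvalue $-20H^2$, that is $\eta=-20/3$. In this limit each mode with $k>0$ has the same late-time decay by Gronwall's inequality, since $k^2/a^2$ is integrable in time. The rate of change of the mass matrix is $\|\dot\M\|=2\omega b=144H^3$, while $\epsilon\to0$. The third derivatives that produce the trap are thus of order $V/\sqrt\epsilon$, which is the borderline case of (\ref{third}).

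We add an order of magnitude estimate, which is not part of the theorems. Inflaton fluctuations perturb the phase $\theta$ by about $5\times10^{-5}\,\dot\theta/H$ at horizon scales and $5\times10^{-5}(\dot\theta/H)^2$ at the resonant scale. The linear treatment should therefore be reliable for $\dot\theta\ll10^2H$. The model (\ref{example}) has $\dot\theta=8H$. We have not determined how small $\Omega$ can be made for a general $K$ and $U$.

\section{Summary and conclusions}\label{s5}

We have reconsidered the obstruction to slow-roll inflation that arises from the curvature of moduli space. For slow roll along a geodesic, it is a true instability if there is a single chiral field, or if the third derivatives of the potential are small compared to $V/\sqrt\epsilon$. With two or more fields and a free choice of superpotential it disappears. Any positive analytic inflaton potential can then be realized exactly, on any geodesic segment of any analytic K\"ahler manifold, with all other scalar modes decaying at every wavenumber. In particular, large corrections to a logarithmic K\"ahler potential are not a necessary condition for stable modular inflation.

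Our results concern classical linear stability while the inflaton rolls. The trap needs $\dot\phi\ne0$, so it gives neither de Sitter vacua nor stable extrema, and we have not treated reheating or loop corrections. The superpotentials are designed, and we do not claim that a known compactification produces them. Whether one does is a question about $W$ that the K\"ahler geometry cannot settle.

\begin{thebibliography}{99}\small
\bibitem{BBA} I.~Ben-Dayan, R.~Brustein and S.~P.~de Alwis, \emph{Models of modular inflation and their phenomenological consequences}, arXiv:0802.3160.
\bibitem{BO} M.~Badziak and M.~Olechowski, \emph{Volume modulus inflation and a low scale of SUSY breaking}, arXiv:0802.1014.
\bibitem{Covi} L.~Covi, M.~Gomez-Reino, C.~Gross, J.~Louis, G.~A.~Palma and C.~A.~Scrucca, \emph{Constraints on modular inflation in supergravity and string theory}, arXiv:0805.3290.
\bibitem{GRS} M.~Gomez-Reino and C.~A.~Scrucca, \emph{Locally stable non-supersymmetric Minkowski vacua in supergravity}, hep-th/0602246.
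\bibitem{BRZ} A.~Borghese, D.~Roest and I.~Zavala, \emph{A geometric bound on F-term inflation}, arXiv:1203.2909.
\bibitem{HP} A.~Hetz and G.~A.~Palma, \emph{Sound speed of primordial fluctuations in supergravity inflation}, arXiv:1601.05457.
\bibitem{KLR} R.~Kallosh, A.~Linde and T.~Rube, \emph{General inflaton potentials in supergravity}, arXiv:1011.5945.
\bibitem{KYY} M.~Kawasaki, M.~Yamaguchi and T.~Yanagida, \emph{Natural chaotic inflation in supergravity}, hep-ph/0004243.
\bibitem{KT} S.~V.~Ketov and T.~Terada, \emph{Generic scalar potentials for inflation in supergravity with a single chiral superfield}, arXiv:1408.6524.
\bibitem{Cecotti} S.~Cecotti, Phys.\ Lett.\ B {\bf 190} (1987) 86.
\bibitem{KL} R.~Kallosh and A.~Linde, \emph{Superconformal generalizations of the Starobinsky model}, arXiv:1306.3214.
\bibitem{ENO} J.~Ellis, D.~V.~Nanopoulos and K.~A.~Olive, \emph{Starobinsky-like inflationary models as avatars of no-scale supergravity}, arXiv:1307.3537.
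\bibitem{ADFS} I.~Antoniadis, E.~Dudas, S.~Ferrara and A.~Sagnotti, \emph{The Volkov--Akulov--Starobinsky supergravity}, arXiv:1403.3269.
\bibitem{AMN} I.~Antoniadis, C.~Markou and D.~V.~Nanopoulos, \emph{Ultraviolet completion of Starobinsky inflation}, arXiv:2605.05295, and references therein.
\bibitem{Aragam} V.~Aragam, R.~Chiovoloni, S.~Paban, R.~Rosati and I.~Zavala, \emph{Rapid-turn inflation in supergravity is rare and tachyonic}, arXiv:2110.05516.
\bibitem{Kapitza} P.~L.~Kapitza, Zh.\ Eksp.\ Teor.\ Fiz.\ {\bf 21} (1951) 588.
\bibitem{Paul} W.~Paul, Rev.\ Mod.\ Phys.\ {\bf 62} (1990) 531.
\bibitem{NY} T.~Numasawa and M.~Yamazaki, \emph{Inverted pendulum in the sky: Floquet stabilization of cosmological axions}, arXiv:2611.34439.
\bibitem{BKS} A.~Bodas, S.~Kumar and R.~Sundrum, \emph{The scalar chemical potential in cosmological collider physics}, arXiv:2010.04727.
\bibitem{CKSS} P.~Creminelli, S.~Kumar, B.~Salehian and L.~Santoni, \emph{Dissipative inflation via scalar production}, arXiv:2305.07695.
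\bibitem{SS} M.~Sasaki and E.~D.~Stewart, \emph{A general analytic formula for the spectral index of the density perturbations produced during inflation}, astro-ph/9507001.
\bibitem{KirLevi} O.~N.~Kirillov and M.~Levi, \emph{Rotating saddle trap as Foucault's pendulum}, Am.\ J.\ Phys.\ {\bf 84} (2016) 26. The example goes back to L.~E.~J.~Brouwer (1918).
\bibitem{Stolz} G.~Stolzenberg, \emph{Uniform approximation on smooth curves}, Acta Math.\ {\bf 115} (1966) 185.
\end{thebibliography}

\end{document}
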